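\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mloc}{M_{\rm loc}}
\newcommand{\ml}[1]{M_{\rm loc}^{[#1]}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Injective Envelopes and Higher Local Multipliers]{Injective Envelopes and Local Multiplier Algebras Beyond Continuous Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Argerami, Farenick and Massey proved that the second-order local multiplier algebra of a spatial continuous trace C$^*$-algebra is its injective envelope. We prove the converse, up to essential ideals, in a class containing all separable and all postliminal C$^*$-algebras. For general C$^*$-algebras we show that the first order at which the iterated local multiplier algebras become injective can be any ordinal of cofinality different from $\omega$, and no other ordinal. Every successor ordinal occurs for a nuclear antiliminal C$^*$-algebra.
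\end{abstract}
\maketitle

\section*{Introduction}

All the iterated local multiplier algebras of a C$^*$-algebra $A$ lie inside Hamana's injective envelope $I(A)$ \cite{FP,H79}. One may therefore try to construct $I(A)$ by repeatedly adjoining multipliers of essential ideals. Continue the iteration through the ordinals, and let the \emph{injectivity order} $\iota(A)$ be the least $\xi$ for which $\ml{\xi}(A)$ is injective, or equivalently equals $I(A)$. Put $\iota(A)=\infty$ if there is no such $\xi$.

Frank and Paulsen \cite{FP} asked which algebras satisfy $\iota(A)\le1$. The commutative ones do, but $C[0,1]\otimes\mathbb K$ does not \cite{AM08,AFM09}. Somerset \cite{Som} obtained $\iota(A)\le2$ for separable postliminal $A$. Argerami, Farenick and Massey \cite[Theorem 6.7]{AFM} proved, with no countability assumption, that
\[
\ml2(A)\;=\;\ml3(A)\;=\;\cdots\;=\;I(A)
\]
for every spatial continuous trace algebra $A$. We examine how far each part of this statement extends, with the following results.
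\begin{enumerate}
\item The iterates are constant from the second onwards whenever $A$ has a Hausdorff primitive ideal space (Theorem \ref{hausdorff}). For separable $A$ this is due to Somerset \cite[Theorem 2.7]{Som}; see also \cite[Theorem 3.2]{AM11}.
\item In a class containing all separable and all postliminal algebras, $\ml2(A)=I(A)$ if and only if $A$ has an essential spatial continuous trace ideal. Without such an ideal, no iterate is even an AW$^*$-algebra (Theorem \ref{converse}). The related characterisations in \cite{AF} concern separable $A$ for which $I(A)$ is of type I or is a W$^*$-algebra.
\item One might hope that $\iota(A)<\infty$ always implies $\iota(A)\le2$. In fact the ordinals of the form $\iota(A)$ are exactly those whose cofinality is not $\omega$ (Theorem \ref{orders}).
\item Every successor ordinal is the injectivity order of a nuclear antiliminal algebra (Theorem \ref{nuclear}). So the equality $\ml2(A)=I(A)$ holds for some nuclear algebras with no postliminal ideal, and the bound $2$ fails for others. Under the continuum hypothesis there are such examples with $I(A)$ equal to the hyperfinite II$_1$ factor $R$.
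\end{enumerate}
Only the last sentence uses an axiom beyond ZFC. We do not know whether limit ordinals occur for nuclear algebras without such an axiom.

The first two results rest on approximation over the centre, an idea that goes back to Somerset's algebra $K_A$ \cite{Som,AM11}. The second also uses a central version of the excision of states \cite{AAP}. In the last two, the iterates must be held back for a prescribed time and must nevertheless exhaust an injective algebra. For nuclear algebras this is made possible by a result of Lusin type: every separable C$^*$-subalgebra of $R$ consists of multipliers of a weakly dense nuclear one (Proposition \ref{lusin}).

Section \ref{S:prelim} collects background, and Section \ref{S:central} treats central approximation. Section \ref{S:obstr} gives two obstructions to injectivity. In Section \ref{S:tree} we compute the local multiplier algebras of certain algebras built along a tree, and Section \ref{S:nuclear} supplies nuclear building blocks for them. The theorems are stated and proved in Section \ref{S:main}.

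\section{Preliminaries}\label{S:prelim}

Ideals are closed and two-sided, subalgebras are C$^*$-subalgebras, and homomorphisms preserve adjoints. The trace of $R$ is $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. We use \cite{Bl,BO} for standard facts on nuclear, exact and injective algebras.

\subsubsection*{AW$^*$-algebras}
In an AW$^*$-algebra without nonzero abelian projections, every projection can be \emph{halved}, that is, written as a sum of two equivalent projections \cite[\S19]{Ber}. Type I AW$^*$-algebras are injective \cite{H81}. Injective C$^*$-algebras are monotone complete, and in them $y^*(\sup x_\nu)y=\sup y^*x_\nu y$ for bounded increasing nets.

\subsubsection*{Local multipliers and injective envelopes}
The algebra $\mloc(A)$ is the direct limit of the multiplier algebras $M(J)$ of the essential ideals $J$ of $A$. It does not change if $A$ is replaced by an essential ideal, and it equals $A$ if $A$ is an AW$^*$-algebra \cite[\S2.3]{AM}. Put $\ml0(A)=A$ and $\ml{\xi+1}(A)=\mloc(\ml\xi(A))$, and take C$^*$-direct limits at limit ordinals. We use the following facts.
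\begin{enumerate}
\item[(F1)] If $B$ is a subalgebra with $A\subset B\subset I(A)$, then $I(B)=I(A)$, and each nonzero ideal of $B$ has nonzero intersection with $A$ \cite{H79,AM08}.
\item[(F2)] An essential ideal $J$ of $A$ has zero annihilator in $I(A)$, and $M(J)$ is its idealiser there \cite[\S4]{FP}. Hence $\ml\xi(A)\subset I(A)$ for all $\xi$.
\item[(F3)] The centre $Z$ of $I(A)$ equals both $A'\cap I(A)$ and the centre of $\mloc(A)$ \cite{H79}, \cite[Theorem 4.12]{AM08}. If $c_i\in Z$ are orthogonal projections with supremum $1$, then $\mloc(A)=\prod_ic_i\mloc(A)$ \cite[Lemma 3.3.6]{AM}.
\end{enumerate}
We write $c(x)\in Z$ for the central cover of $x\in I(A)$. For an ideal $J$ of $A$, the projection generating the right annihilator of $J$ in $I(A)$ commutes with $A$. It is therefore central, and we denote it by $1-c(J)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $J$ is an ideal of $A$ and $q\in I(A)$ is a projection with $qJ\ne0$, then $\sup\{\|quq\|:u\in J,\ 0\le u\le1\}=1$.
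\item[(ii)] If $A\subset B\subset I(A)$ and $J$ is an essential ideal of $B$, then $J\cap A$ is essential in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s$ be the supremum in $I(A)$ of an increasing approximate unit $(u_\nu)$ of $J$. Then $y^*sy=y^*y$ for $y\in J$, so $(1-s)J=0$ and $s\ge c(J)$. Thus $\sup_\nu qu_\nu q\ge qc(J)\ne0$.

(ii) Let $K$ be a nonzero ideal of $A$. By (F2) for $B$ we have $JK\ne0$, so the ideal $J\cap c(K)I(A)$ of $B$ is nonzero. It contains a nonzero $a\in A$, and $0\ne aK\subset J\cap K$.
\end{proof}

The next lemma lets us compute in an injective algebra before we know that it is the injective envelope.

\begin{lemma}\label{realise}
Let $B$ be a subalgebra of an injective algebra $N$, and suppose that every essential ideal of $B$ has zero annihilator in $N$. Then $\mloc(B)$ is canonically the closure of the union of the idealisers in $N$ of these ideals.
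\end{lemma}

\begin{proof}
The idealiser of an essential ideal $J$ maps injectively into $M(J)$, compatibly with passage to smaller ideals. Extend the inclusion $J+\mathbb C1\to N$ to a unital completely positive map $\Phi:M(J)\to N$. As $J$ lies in the multiplicative domain, $\Phi(x)a=xa$ and $a\Phi(x)=ax$ for $a\in J$. So the idealiser maps onto $M(J)$.
\end{proof}

\subsubsection*{Spatial continuous trace algebras and abelian elements}
A \emph{spatial continuous trace algebra} is the Fell algebra of a continuous Hilbert bundle over a locally compact Hausdorff space $T$. Equivalently, it is the algebra $K(E)$ of compact operators on a Hilbert $C_0(T)$-module $E$; compare \cite[Lemma 5.1]{AFM}.

\begin{theorem}[{\cite[Theorem 6.7]{AFM}}]\label{afm}
If $A$ is a spatial continuous trace algebra, then $\ml2(A)=I(A)$.
\end{theorem}

A positive $h\in A$ is \emph{abelian} if $hAh$ is commutative. The algebra $A$ is \emph{antiliminal} if it has no nonzero abelian element.

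\begin{lemma}\label{split}
Every C$^*$-algebra $A$ has an essential ideal $A_1\oplus A_2$ in which $A_1$ is a spatial continuous trace algebra and $A_2$ is antiliminal (either may be zero). For $\xi\ge1$,
\[
\ml\xi(A)=\ml\xi(A_1)\oplus\ml\xi(A_2),
\]
and the second summand is antiliminal.
\end{lemma}

\begin{proof}
Take a maximal family of nonzero abelian elements $h_i$ generating pairwise orthogonal ideals. Then $D=\bigoplus_i\overline{h_iAh_i}$ is commutative and hereditary, $E=\overline{AD}$ is a Hilbert $D$-module, and $K(E)$ is isomorphic to the ideal $A_1$ generated by $D$. The annihilator $A_2$ of $A_1$ is antiliminal by maximality. The displayed formula follows because $A_1\oplus A_2$ is essential.

Antiliminality passes to ideals. It passes from $J$ to $M(J)$, since $yjy$ is abelian in $J$ when $y$ is abelian in $M(J)$ and $j\in J_+$. It remains to treat the closure $B$ of a directed union of subalgebras $B_i$. Let $y\in B$ be nonzero and abelian, and choose $b\in(B_i)_+$ with $\|b-y\|<\eps<\|b\|$. Then $(b-\eps)_+=d^*yd$ for some $d\in B$ \cite[Lemma 2.2]{KR02}. With $w=y^{1/2}d$ we have $\overline{w^*Bw}\cong\overline{wBw^*}\subset\overline{yBy}$. Hence $(b-\eps)_+$ is a nonzero abelian element of $B_i$.
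\end{proof}

\section{Central Approximation}\label{S:central}

Let $z\in Z$ be a projection. A property of nonzero projections $c\in Z$ holds \emph{locally on $z$} if every nonzero projection of $Z$ below $z$ majorises one that has the property. For $V\subset I(A)$, let $V^\sharp$ be the set of $x\in I(A)$ such that for each $\eps>0$, locally on $1$, there is $v\in V$ with $\|c(x-v)\|<\eps$.

It follows from the definition that $V^\sharp$ is closed, that $V^{\sharp\sharp}=V^\sharp$, and that
\[
V^\sharp+W^\sharp\subset(V+W)^\sharp,\qquad V^\sharp W^\sharp\subset(VW)^\sharp,\qquad Z\subset(\mathbb C1)^\sharp .
\]
In particular $A^\sharp$ is a subalgebra. Moreover,
\begin{equation}\label{sharp}
A\subset A^\sharp\subset\mloc(A).
\end{equation}
Indeed, for $x\in A^\sharp$ and $\eps>0$, a maximality argument gives orthogonal central projections $c_i$ with supremum $1$ and $a_i\in A$ with $\|c_i(x-a_i)\|<\eps$. By (F3), the bounded family $(c_ia_i)$ defines an element of $\mloc(A)$ within $\eps$ of $x$.

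The following argument adapts that of \cite[Lemma 2.2]{AM11}.

\begin{proposition}\label{trap}
If $\operatorname{Prim}A$ is Hausdorff and $B$ is a subalgebra with $A\subset B\subset M(A^\sharp)$, then $\mloc(B)\subset M(A^\sharp)$.
\end{proposition}

\begin{proof}
Let $J$ be an essential ideal of $B$. By the Dauns--Hofmann theorem, $J\cap A=C_0(U)A$ for an open set $U\subset\operatorname{Prim}A$, where $C_0(U)\subset Z$. Let $c_0\in Z$ be a nonzero projection. As $J\cap A$ is essential, $c_0f\ne0$ for some $f\in C_c(U)$. Choose $g\in C_c(U)$ with $gf=f$. The projection $c=c(c_0f)\le c_0$ satisfies $cg=c$, so $ca=cga$ for all $a\in A$. Hence $A^\sharp=(J\cap A)^\sharp$.

Now let $x\in M(J)$. Since $J\cap A^\sharp$ is an ideal of $J$, it is invariant under $x$. Thus $x(J\cap A)\subset A^\sharp$, and so $xA^\sharp\subset A^{\sharp\sharp}=A^\sharp$. The same applies to $x^*$.
\end{proof}

\begin{definition}
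A C$^*$-algebra $A$ is \emph{locally separable over its centre} if each nonzero ideal contains a nonzero positive $h$ such that $hAh\subset A_0^\sharp$ for some separable subalgebra $A_0\subset A$.
\end{definition}

Separable algebras have this property. So do postliminal algebras: take $h$ abelian, and apply the Dauns--Hofmann theorem to the ideal generated by $h$ to get $hAh\subset Zh$. So does $C_0(T)\otimes K(H)\otimes B$ for separable $B$ and arbitrary $T$ and $H$: take $h=f\otimes e\otimes b$, with $e$ a projection of rank one.

\section{Two Obstructions to Injectivity}\label{S:obstr}

\begin{proposition}\label{excise}
Let $h\in A$ be nonzero and positive, with $hAh\subset A_0^\sharp$ for a separable subalgebra $A_0\subset A$. If $N=\ml\xi(A)$ is an AW$^*$-algebra, where $\xi\ge1$, then $hNh$ contains a nonzero abelian projection.
\end{proposition}

\begin{proof}
Suppose not. The centre of $N$ is $Z$, by (F3). Let $p_0$ be the range projection in $N$ of $(h-\|h\|/2)_+$, and put $z=c(p_0)$. There is a self-adjoint $g\in hC^*(h)h$ with $gp_0=p_0$. In particular, every subprojection of $p_0$ can be halved.

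\emph{Step 1: a decreasing sequence of projections.}
Let $\Lambda$ be a countable dense set of self-adjoint elements of $A_0$. For $d\in\Lambda$, let $K_d$ be the ideal of $A$ generated by $(d-1)_+$. For $m\in\mathbb N$, consider the following sets of nonzero projections of $N$:
\begin{align*}
\mathcal D(d,m)&=\{q:\|q(d-\mu)q\|<1/m\text{ for some }\mu\in\mathbb C\},\\
\mathcal D'(d,m)&=\{q:qK_d=0,\text{ or }\|(1-u)q\|<1/m\text{ for some }u\in K_d,\ 0\le u\le1\}.
\end{align*}
Each set is closed under passage to nonzero subprojections. Each has a member below any given nonzero projection $p$. For the first, take a spectral projection of $pdp$ in $pNp$. For the second, if $pK_d\neq0$, use Lemma \ref{basic}(i) and take a spectral projection of $pup$.

List all these sets as $\mathcal D_1,\mathcal D_2,\dots$. Given $p_{n-1}$ with central cover $z$, let $p'$ be one half of it. Let $p_n$ be the supremum in $N$ of a maximal centrally orthogonal family of members of $\mathcal D_n$ below $p'$. Then
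\begin{equation}\label{pn}
c(p_n)=c(p_{n-1}-p_n)=z,\qquad\text{and }cp_n\in\mathcal D_n\text{ locally on }z .
\end{equation}

\emph{Step 2: the sequence excises all of $N$.}
Let $\mathcal E$ be the set of $x\in I(A)$ such that for each $\eps>0$, locally on $z$, there are $n$ and $\mu\in\mathbb C$ with $\|cp_n(x-\mu)p_n\|<\eps$. This inequality persists when $c$ decreases or $n$ increases. Hence $\mathcal E$ is a closed subspace and $\mathcal E^\sharp=\mathcal E$. By \eqref{pn} it contains $A_0$, and therefore $gAg$. Since $p_nap_n=p_ngagp_n$, it contains $A$.

Suppose that $B$ is a subalgebra with $A\subset B\subset\mathcal E$. Let $x\in M(J)$ for an essential ideal $J$ of $B$, and put $J_0=J\cap A$. We show that $x\in\mathcal E$. Fix $m\in\mathbb N$ and a nonzero central projection $c\le z$.

As $ch\ne0$ and $J_0$ is essential, there is a positive $a\in hJ_0h$ with $\|ca\|>3$. Replacing $c$ by the central cover of $c\,(a-3)_+$, we may assume that $\|c'a\|>3$ for every nonzero central projection $c'\le c$. Decreasing $c$ again, we may assume that $\|c(a-d)\|<1$ for some $d\in\Lambda$. Then $c'(d-1)_+\ne0$ for all such $c'$, so $c\le c(K_d)$. Also, $cd$ has norm less than $1$ in $cA/cJ_0$, so $cK_d\subset cJ_0$.

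Take $n$ with $\mathcal D_n=\mathcal D'(d,m)$, and decrease $c$ so that $cp_n\in\mathcal D_n$. Since $cp_nK_d\ne0$, there is a positive contraction $u\in K_d$ with $\|(1-u)cp_n\|<1/m$. Choose a positive contraction $v\in J_0$ with $cv=cu$. Then
\[
\|cp_n(x-vxv)p_n\|\le2\|x\|/m,\qquad vxv\in J\subset\mathcal E .
\]
It follows that $x\in\mathcal E$. Thus $\mloc(B)\subset\mathcal E$, and transfinite induction gives $N\subset\mathcal E$.

\emph{Step 3: a contradiction.}
Let $e$ be the supremum in $N$ of the projections $p_{2k}-p_{2k+1}$. It is orthogonal to every $p_{2k+1}-p_{2k+2}$. By \eqref{pn},
\[
\|cp_n(e-\mu)p_n\|\ge\max\{|\mu|,|1-\mu|\}\ge1/2
\]
for all $n$, $\mu$ and nonzero central projections $c\le z$. So $e\notin\mathcal E$.
\end{proof}

The second obstruction is an analogue of the fact that a complete Boolean algebra is not the union of a strictly increasing sequence of subalgebras \cite{Kop}.

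\begin{proposition}\label{cofinality}
Let $N$ be an injective algebra without nonzero abelian projections. If $B_1\subset B_2\subset\cdots$ are unital subalgebras with dense union, then $B_m=N$ for some $m$.
\end{proposition}

\begin{proof}
Suppose not. Repeated halving gives orthogonal projections $p_n$ such that $1$ is a sum of $2^n$ projections equivalent to $p_n$. Choose $m(n)\ge n$ and a projection $q_n\in B_{m(n)}$ with $\|p_n-q_n\|<1/40$. As $q_n\sim p_n$, we can write $1$ as a finite sum $\sum_ia_iq_nb_i$. After increasing $m(n)$, approximating the coefficients and multiplying by an inverse, we may assume that $a_i,b_i\in B_{m(n)}$.

Since $N=\sum_{i,j}a_i(q_nNq_n)b_j$, we have $q_nB_{m(n)}q_n\ne q_nNq_n$. Choose a contraction $y_n\in q_nNq_n$ at distance more than $1/2$ from $q_nB_{m(n)}q_n$. Splitting each $p_ny_np_n$ into four positive parts and using monotone completeness, we find $x\in N$ with $\|x\|\le4$ and $p_nxp_n=p_ny_np_n$ for all $n$. Then $\|q_nxq_n-y_n\|\le1/4$. For some $n$ there is $b\in B_n$ with $\|x-b\|<1/4$. This gives $\|q_nbq_n-y_n\|<1/2$, a contradiction.
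\end{proof}

\section{Local Multipliers Along a Tree}\label{S:tree}

Let $\Gamma$ be a nonempty tree, that is, a partially ordered set in which the predecessors of each node are well ordered. We always assume that no node is maximal and that every increasing sequence has an upper bound. Call a subset of $\Gamma$ \emph{large} if it is cofinal and upward closed. A countable intersection of large sets is large.

Let $M$ be a unital C$^*$-algebra. Consider the bounded functions $f:U\to M$, with $U$ large, such that $f(s)=f(t)$ whenever $s\le t$ in $U$. Identify two of them if they agree on a large set. They then agree wherever both are defined, so the notation $f(t)$ is unambiguous. With pointwise operations and the supremum norm we obtain a C$^*$-algebra $M[\Gamma]$. This is a bounded Boolean power of $M$, of the kind used in Boolean-valued analysis \cite{Oz}. If $\Gamma$ is a chain, then $M[\Gamma]=M$.

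We regard elements of $M$ as constant functions. Let $\chi_t$ be the central projection equal to $1$ at the nodes $s\ge t$ and to $0$ at the nodes incomparable with $t$.

\begin{lemma}\label{power}
The algebra $R[\Gamma]$ is injective.
\end{lemma}

\begin{proof}
Represent $R$ normally on a separable Hilbert space $H$. A conditional expectation $B(H)\to R$, applied pointwise, maps $P=B(H)[\Gamma]$ onto $R[\Gamma]$. So it suffices to show that $P$ is a type I AW$^*$-algebra.

Let $X\subset P$. Let $p(t)$ be the supremum of the right supports of the operators $f(t)$, for those $f\in X$ that are defined at $t$. This projection increases with $t$. Fix a faithful normal state $\psi$ on $B(H)$. Starting from any $t_1$, choose $t_{n+1}\ge t_n$ with
\[
\psi(p(t_{n+1}))>\sup_{s\ge t_n}\psi(p(s))-1/n .
\]
Above an upper bound of $(t_n)$ the function $p$ is constant. Hence $p$ defines a projection in $P$, and the right annihilator of $X$ is $(1-p)P$. So $P$ is an AW$^*$-algebra. A constant projection of rank one is abelian and has central cover $1$.
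\end{proof}

\begin{definition}
Let $1\in C\subset S\subset M$ be subalgebras. A pair of subalgebras $L\subset J\subset M$ \emph{detects} $C$ in $S$ if:
\begin{enumerate}
\item[(D1)] $SJ\subset J$, $S\cap J=0$ and $CL\subset L$;
\item[(D2)] $xLaL\ne0$ for all nonzero $x\in S$ and $a\in C$;
\item[(D3)] for all $x\in S$ and $a\in C$ there are contractions $l,l'\in L$ with
\[
\dist(xlal',L)\ge\tfrac12\|a\|\dist(x,C).
\]
\end{enumerate}
\end{definition}

Fix an ordinal $\theta\ge1$. A \emph{system of length $\theta$} in $M$ consists of ordinals $\eta(t),\rho(t)$, simple subalgebras $S_t\subset M$ containing $1$, and subalgebras $L_t\subset J_t\subset M$, for $t\in\Gamma$, subject to (S1)--(S3) below. For $\xi\le\theta$ put
\[
J_t^\xi=\begin{cases}L_t,&\xi\le\eta(t),\\ J_t,&\xi>\eta(t),\end{cases}
\qquad
C_t^\xi=\begin{cases}C^*(1,\,C_s^\xi,\,J_s^\xi:s<t),&\xi<\rho(t),\\ S_t,&\xi\ge\rho(t).\end{cases}
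\]
\begin{enumerate}
\item[(S1)] We have $\eta(t)<\theta$, and $\rho$ is a nondecreasing function whose values are successor ordinals at most $\theta$. For each $\xi<\theta$, the sets $\{t:\eta(t)=\xi\}$ and $\{t:\rho(t)>\xi\}$ are cofinal.
\item[(S2)] If $s<t$, then $S_s+J_s\subset S_t$. Each $x\in M$ lies in $S_t$ for a large set of $t$.
\item[(S3)] The pair $L_t\subset J_t$ detects $C_t^{\eta(t)+1}$ in $S_t$.
\end{enumerate}
The algebra $C_t^\xi$ does not depend on $L_t$ or $J_t$, so systems can be built by recursion. Fix a system for the rest of this section, and assume that $N=M[\Gamma]$ is injective.

The algebras $C_t^\xi\subset S_t$ increase with $\xi$ and with $t$. By (D1),
\begin{equation}\label{mult}
C_t^{\xi+1}J_t^\xi\subset J_t^\xi\qquad(\xi<\theta).
\end{equation}
If $\lambda\le\theta$ is a limit ordinal, then $J_t^\lambda=J_t^\xi$ for all sufficiently large $\xi<\lambda$. As $\rho(t)$ is a successor, induction on $t$ gives
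\begin{equation}\label{cont}
C_t^\lambda=\overline{\textstyle\bigcup_{\xi<\lambda}C_t^\xi}.
\end{equation}

\begin{lemma}\label{distance}
Let $s<t$ and $\xi<\rho(s)$. Then:
\begin{enumerate}
\item[(i)] the closed span $T$ of the algebras $J_r^\xi$, $s\le r<t$, is an ideal of $C_t^\xi$;
\item[(ii)] $\dist(x,C_t^\xi)=\dist(x,C_s^\xi)$ for $x\in S_s$;
\item[(iii)] $\dist(y,J_s^\xi)\le2\dist(y,C_t^\xi)$ for $y\in J_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $C_t^\xi$ is generated by $C_s^\xi$ and $T$. So \eqref{mult} gives (i), and $C_t^\xi=C_s^\xi+T$. By (D1), each projection $S_r+J_r\to S_r$ is a homomorphism. Using these to remove the last summand repeatedly, we obtain
\[
\|x\|\le\|x+j_1+\dots+j_n\|\qquad(x\in S_s,\ j_i\in J_{r_i},\ s\le r_1<\dots<r_n).
\]
This proves (ii). In proving (iii) we may assume, by (ii), that $t$ is an immediate successor of $s$. Then $C_t^\xi=C_s^\xi+J_s^\xi$. For $a\in C_s^\xi$ and $j\in J_s^\xi$ we have $\|a\|\le\|y-a-j\|$, and hence $\|y-j\|\le2\|y-a-j\|$.
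\end{proof}

For $\xi\le\theta$, define subalgebras $A^\xi\subset B^\xi$ of $N$ by
\begin{align*}
A^\xi&=\overline{\operatorname{span}}\,\bigl(\{1\}\cup\textstyle\bigcup_t\chi_tJ_t^\xi\bigr),\\
B^\xi&=\{f\in N:f(t)\in C_t^\xi\text{ for a large set of }t\}.
\end{align*}
The set of $t$ with $f(t)\in C_t^\xi$ is always upward closed, so only its cofinality needs to be checked. We have
\begin{equation}\label{proper}
B^\theta=N,\qquad B^\xi\ne N\quad(\xi<\theta).
\end{equation}
The first statement follows from (S2). For the second, take $s$ with $\rho(s)>\xi$ and an immediate successor $t$ of $s$. The algebra $C_t^\xi$ has the nonzero proper ideal $J_s^\xi$, whereas $S_t$ is simple. So there is $x\in S_t\setminus C_t^\xi$, and $x\notin B^\xi$ by Lemma \ref{distance}(ii).

\begin{proposition}\label{step}
Let $\xi<\theta$, and let $B$ be a subalgebra with $A^\xi\subset B\subset B^\xi$. Then Lemma \ref{realise} applies to $B\subset N$, and $\mloc(B)\subset B^{\xi+1}$. Moreover,
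\[
\mloc(A^\xi)=\mloc(B^\xi)=B^{\xi+1}.
\]
\end{proposition}

\begin{proof}
Let $K$ be an essential ideal of $B$, and let $f\in N$ and $t\in\Gamma$. As $0\ne\chi_tL_t\subset B$, there is $b\in K$ with $\chi_tb\ne0$. Choose $r\ge t$ such that
\[
0\ne a=b(r)\in C_r^\xi,\qquad x=f(r)\in S_r,\qquad\eta(r)=\xi<\rho(r).
\]
Then $\chi_rL_raL_r\subset K$. If $fK=0$, then $x=0$ by (D2). As $t$ was arbitrary, $f=0$ in this case, so Lemma \ref{realise} applies.

If $fK\subset K$, then each $y\in xL_raL_r\subset J_r$ belongs to $C_u^\xi$ for some $u>r$. By Lemma \ref{distance}(iii), $y\in J_r^\xi=L_r$. Now (D3) gives $x\in C_r^{\xi+1}$. Hence $f\in B^{\xi+1}$.

Conversely, let $f\in B^{\xi+1}$. Let $U$ be the large set of $t$ with $\rho(t)>\xi$ and $f(t)\in C_t^{\xi+1}$. The closed span $K$ of the algebras $\chi_rJ_r^\xi$, $r\in U$, is an ideal of $A^\xi$, and $f$ idealises it by \eqref{mult}. Its annihilator in $N$ is zero: if $g\ne0$, then $0\ne g(r)\in S_r$ for some $r\in U$, and $g\chi_rL_r\ne0$ by (D2). Thus $f\in\mloc(A^\xi)$.

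For $t\in U$, let $T_t$ be the closed span of the $J_r^\xi$ with $r\in U$ and $r<t$. It is an ideal of $C_t^\xi$, by Lemma \ref{distance}(i), and $f(t)$ idealises it. The elements $b\in N$ with $b(t)\in T_t$ on a large set therefore form an ideal of $B^\xi$ that is idealised by $f$. This ideal contains $K$, so it is essential. Thus $f\in\mloc(B^\xi)$.
\end{proof}

\begin{corollary}\label{chain}
If $\Gamma$ is a chain, then $I(A^0)=M$ and $\iota(A^0)=\theta$.
\end{corollary}

\begin{proof}
Here $B^\xi=\bigcup_tC_t^\xi$. By \eqref{cont}, $\bigcup_{\xi<\lambda}B^\xi$ is dense in $B^\lambda$ for every limit ordinal $\lambda\le\theta$. Hence $\ml\xi(A^0)=B^\xi$ for $1\le\xi\le\theta$. Now use \eqref{proper}.
\end{proof}

\section{Nuclear Subalgebras of the Hyperfinite Factor}\label{S:nuclear}

Let $D$ be a weakly dense unital copy of the CAR algebra in $R$. The first lemma uses quasicentral approximate units in a trace-kernel ideal, as in \cite{KR14}. Its point is that $\delta$ depends only on the number of elements involved.

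\begin{lemma}\label{quasi}
For $n\in\mathbb N$ and $\eps>0$ there is $\delta>0$ with the following property. If $b_1,\dots,b_n,y_1,\dots,y_n\in D$ have norm at most $2$ and $\|y_i\|_2\le\delta$, then there is a positive contraction $f\in D$ such that $\|1-f\|_2$, $\|[f,b_i]\|$ and $\|y_if\|$ are all less than $\eps$.
\end{lemma}

\begin{proof}
Otherwise, counterexamples for $\delta=1/m$, $m\in\mathbb N$, form elements $b_i,y_i$ of $\ell^\infty(D)$. The $y_i$ lie in the ideal of sequences tending to zero in $\|\cdot\|_2$. This ideal has a quasicentral approximate unit, so it contains a positive contraction $e=(e_m)$ with $\|[e,b_i]\|<\eps$ and $\|y_i(1-e)\|<\eps$. For large $m$, the element $f=1-e_m$ gives a contradiction.
\end{proof}

\begin{proposition}\label{lusin}
For every separable subalgebra $S\subset R$ there is a separable, nuclear, weakly dense subalgebra $J_0\subset R$ with $SJ_0\subset J_0$.
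\end{proposition}

\begin{proof}
We may assume that $D\subset S$. Let $(a_i)$ and $(x_i)$ be dense sequences in the unit balls of $D$ and $S$. Let $\delta_j$ be given by Lemma \ref{quasi} for $n=2j$ and $\eps=4^{-j}$, and arrange that $\delta_j$ decreases to $0$. By Kaplansky's density theorem there are contractions $x_{ij}\in D$ with $\|x_i-x_{ij}\|_2\le\delta_j/2$. Put $y_{ij}=x_{i,j+1}-x_{ij}$. Recursively choose positive contractions $f_j\in D$ with
\[
\|1-f_j\|_2,\quad\|[f_j,a_i]\|,\quad\|[f_j,f_i]\|,\quad\|y_{ij}f_j\|\ <\ 4^{-j}\qquad(i\le j).
\]

For $k\le m$ put $g_{km}=f_kf_{k+1}\cdots f_{m-1}$, with $g_{kk}=1$. The sequence $(g_{km}g_{km}^*)_m$ decreases strongly to a positive contraction $h_k\in R$, and
\begin{equation}\label{hk}
h_k=g_{km}h_mg_{km}^*,\qquad\|1-h_k\|_2\le3\cdot4^{-k}.
\end{equation}
For $i<m$, both $\|[h_m,a_i]\|$ and $\|[h_m,f_i]\|$ are at most $2\sum_{j\ge m}4^{-j}\le3\cdot4^{-m}$. Therefore, as $m\to\infty$,
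\begin{equation}\label{central}
\|[h_m,a]\|\to0\quad(a\in D),\qquad\|[h_m,g_{km}]\|\le3m4^{-m}\to0 .
\end{equation}

Let $B=C^*(D,h_1,h_2,\dots)$, and let $J_0$ be its ideal generated by the $h_k$. Then $J_0$ is the closed span of the sets $Dh_kB$, and it is weakly dense by \eqref{hk}. For $j\ge i,k$,
\[
\|y_{ij}h_k\|\le\|y_{ij}g_{kj}f_j\|\le\|y_{ij}f_j\|+2\|[g_{kj},f_j]\|\le(1+2j)4^{-j}.
\]
So $(x_{ij}h_k)_j$ converges in norm, and its limit must be $x_ih_k$. Hence $SDh_k\subset Sh_k\subset\overline{Dh_k}$, which gives $SJ_0\subset J_0$.

It remains to show that $B$ is nuclear. Let $F$ be the universal unital C$^*$-algebra generated by a unital copy of $D$ and positive contractions $X_1,X_2,\dots$. Define homomorphisms $q:F\to B$ and $\sigma_m:F\to C([0,1],D)$, both fixing $D$, by
\[
q(X_k)=h_k,\qquad\sigma_m(X_k)(s)=s\,g_{km}g_{km}^*\ \ (k\le m),\qquad\sigma_m(X_k)=0\ \ (k>m).
\]
Let $w$ be a word in elements of $D$ and the $X_k$, with $\ell$ letters of the second kind. For large $m$ we have $\sigma_m(w)(s)=s^\ell w_m$, where $(w_m)$ is a bounded sequence in $D$. By \eqref{hk} and \eqref{central},
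\[
\|q(w)-h_m^\ell w_m\|\to0,\qquad\|[h_m,w_m]\|\to0 .
\]
Given $\eps>0$, choose finitely many continuous functions $\varphi_i\ge0$ on $[0,1]$, supported within $\eps$ of points $s_i$, with $\sum_i\varphi_i^2=1$. Define unital completely positive maps
\[
\psi_m:C([0,1],D)\to B,\qquad\psi_m(G)=\sum_i\varphi_i(h_m)G(s_i)\varphi_i(h_m).
\]
Then $\|\psi_m\sigma_m(w)-\sum_is_i^\ell\varphi_i(h_m)^2w_m\|\to0$, and so
\[
\limsup_m\|\psi_m\sigma_m(w)-q(w)\|\le\ell\eps\sup_m\|w_m\|.
\]
Thus $q$ is a point-norm limit of unital completely positive maps that factor through a nuclear algebra.

We finish with Lance's extension argument; see \cite[\S3.6]{BO}. Let $\pi:B\to B(H)$ be the universal representation, and put $P=\pi(B)'$. By the factorisation, $w\otimes y\mapsto\pi(q(w))y$ is continuous on $F\otimes_{\min}P$. Extend it to a unital completely positive map $\Phi$ on $F\otimes_{\min}B(H)$. As $F\otimes1$ lies in the multiplicative domain and $q$ is onto, $y\mapsto\Phi(1\otimes y)$ is a conditional expectation onto $P$. So $P$ is injective, and so is $P'=B^{**}$. Hence $B$ is nuclear.
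\end{proof}

\begin{proposition}\label{detect}
Let $1\in C\subset S\subset R$ be subalgebras, with $S$ separable, simple and not exact. Then $C$ is detected in $S$ by a pair $L\subset J$ of separable, nuclear, weakly dense subalgebras of $R$.
\end{proposition}

\begin{proof}
Choose contractive functionals $\omega_k$ on $S$, $k\in\mathbb N$, which vanish on $C$ and satisfy $\dist(x,C)=\sup_k|\omega_k(x)|$. Polar decomposition gives states $\psi_k$ with $|\omega_k(x)|^2\le\psi_k(x^*x)$. Let $(\pi_k,H_k,v_k)$ be the GNS triple of the faithful state $\phi_k=(\psi_k+\tau)/2$, and put $H_k^0=\overline{\pi_k(C)v_k}$. Then $C$ acts faithfully on $H_k^0$, and
\begin{equation}\label{gns}
\sup_k\dist(\pi_k(x)v_k,H_k^0)\ge\dist(x,C)/\sqrt2\qquad(x\in S).
\end{equation}

Take $J_0$ from Proposition \ref{lusin}. The intersection $S\cap J_0$ is an exact ideal of $S$, so it is zero. Hence each $\phi_k$ extends to a state of $Q=S+J_0$ vanishing on $J_0$. Being weakly dense in $R$, the algebra $Q$ is prime and antiliminal. So its pure states are weak$^*$ dense among its states \cite[11.2.4]{Dix}, and every state $\phi$ can be excised \cite{AAP}. This means that there is a positive $b\in Q$ of norm one making $\|b(y-\phi(y))b\|$ as small as we wish for finitely many given $y\in Q$. Replacing $b$ by $bub$, with $u$ in an approximate unit of $J_0$, we may take $b$ to be a positive contraction in $J_0$ with $\|b\|>1/2$. If $\phi$ vanishes on $J_0$, then taking $y=jj^*$ makes $\|bj\|$ small for a given $j\in J_0$.

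Let $(x_i)$ be dense in the unit ball of $S$, with $x_1=1$, and let $(j_i)$ be dense in $J_0$. Let $k(n)$ take every value in $\mathbb N$ infinitely often. Recursively choose positive contractions $b_n\in J_0$ with $\|b_n\|>1/2$ such that, for $i\le n$ and $m<n$,
\[
\|b_n(x_i-\phi_{k(n)}(x_i))b_n\|,\quad\|b_nj_i\|,\quad\|b_nx_ib_m\|,\quad\|b_mx_ib_n\|\ <\ 4^{-n}.
\]
Every finite sum $w$ of distinct terms $b_n$ satisfies $w^2\le w+1$, so $\|w\|\le2$. Thus $w_k=\sum_{k(n)=k}b_n$ converges strongly in $R$, and $w_kJ_0\subset J_0$. We have $w_k\notin J_0$, because $\|b_nw_kb_n\|\ge1/8$ for infinitely many $n$, while $\|b_nj\|\to0$ for $j\in J_0$. Furthermore,
\begin{equation}\label{rel}
w_kxw_l-\delta_{kl}\phi_k(x)w_k^2\in J_0\qquad(x\in S),
\end{equation}
since for $x=x_i$ the double series for this element converges absolutely in norm.

Let $J$ be the ideal of $C^*(Q,w_1,w_2,\dots)$ generated by $J_0$ and the $w_k$. The image of $w_k$ modulo $J_0$ generates a nonzero commutative algebra $C_0(Y_k)$. By \eqref{rel}, the map $xg\mapsto\pi_k(x)v_k\otimes g$ identifies the closed span of $SC_0(Y_k)$ with the Hilbert module $H_k\otimes C_0(Y_k)$, and different values of $k$ give orthogonal ideals. Hence
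\[
J/J_0\cong\bigoplus_kK(H_k)\otimes C_0(Y_k),
\]
with $x\in S$ acting on the $k$th summand as $\pi_k(x)\otimes1$. Let $L\subset J$ be the preimage of $\bigoplus_kK(H_k^0)\otimes C_0(Y_k)$.

Both $L$ and $J$ are separable and weakly dense. They are nuclear, being extensions of nuclear algebras. As before $S\cap J=0$, so (D1) holds. Condition (D2) holds because $L$ is weakly dense in a factor.

For (D3), write $\Theta_{u,v}=\langle\,\cdot\,,v\rangle u$. Take unit vectors $u,u'\in H_k^0$ and $g\in C_0(Y_k)$ of norm one. Lift $\Theta_{v_k,u}\otimes g$ and $\Theta_{u',v_k}\otimes g$ to contractions $l,l'\in L$. The image of $xlal'$ is $\langle\pi_k(a)u',u\rangle\,\Theta_{\pi_k(x)v_k,v_k}\otimes g^2$, so
\[
\dist(xlal',L)\ge|\langle\pi_k(a)u',u\rangle|\,\dist(\pi_k(x)v_k,H_k^0).
\]
By \eqref{gns}, the supremum of the right side is at least $\|a\|\dist(x,C)/\sqrt2$.
\end{proof}

\section{Main Results}\label{S:main}

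\subsection{The second-order local multiplier algebra}

\begin{theorem}\label{hausdorff}
If $A$ has an essential ideal with Hausdorff primitive ideal space, then $\ml\xi(A)=\ml2(A)$ for all $\xi\ge2$. In particular, either $\iota(A)\le2$ or $\iota(A)=\infty$.
\end{theorem}

\begin{proof}
We may assume that $\operatorname{Prim}A$ is Hausdorff. By Proposition \ref{trap} and induction, every $\ml\xi(A)$ lies in $M(A^\sharp)$. Together with \eqref{sharp}, this shows that $A^\sharp$ is an essential ideal of $\mloc(A)$. Hence $M(A^\sharp)\subset\ml2(A)$.
\end{proof}

\begin{theorem}\label{converse}
Let $A$ be locally separable over its centre. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has an essential ideal that is a spatial continuous trace algebra;
\item[(ii)] $\ml2(A)=I(A)$;
\item[(iii)] $\ml\xi(A)$ is an AW$^*$-algebra for some ordinal $\xi$.
\end{enumerate}
\end{theorem}

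\begin{proof}
Theorem \ref{afm} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii); we may take $\xi\ge1$. Suppose that the ideal $A_2$ of Lemma \ref{split} is nonzero. Applying Proposition \ref{excise} to a suitable $h\in A_2$, we obtain a nonzero abelian projection in $\ml\xi(A_2)$, contrary to Lemma \ref{split}. So $A_2=0$, which gives (i).
\end{proof}

\subsection{Determination of the injectivity orders}

\begin{theorem}\label{orders}
An ordinal $\theta$ equals $\iota(A)$ for some C$^*$-algebra $A$ if and only if $\theta$ is zero, a successor, or a limit of uncountable cofinality. In these cases $A$ can be chosen unital, with $I(A)$ a factor of type {\rm II}$_1$.
\end{theorem}

\begin{proof}
Suppose that $\ml\theta(A)$ is injective and that $\theta$ is the supremum of a strictly increasing sequence of ordinals $\xi_n\ge2$. Use the decomposition of Lemma \ref{split}. By Theorem \ref{afm}, $\ml{\xi_n}(A_1)=\ml\theta(A_1)$ for all $n$. By Proposition \ref{cofinality}, $\ml{\xi_n}(A_2)=\ml\theta(A_2)$ for some $n$. Hence $\iota(A)<\theta$.

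We turn to the examples. For $\theta=0$ take $A=R$. If $\theta$ is a successor, let $\Gamma=\omega_1\times\theta$ and $\rho\equiv\theta$. If $\theta$ has uncountable cofinality, let $\Gamma=\theta\times\theta$ and $\rho(\beta,\xi)=\beta+1$. In both cases order $\Gamma$ lexicographically and put $\eta(\beta,\xi)=\xi$. Then $\Gamma$ is a chain without a last element, its countable subsets are bounded, and (S1) holds.

Define II$_1$ factors $S_t$ recursively, starting with $R$. Put $S_{t+1}=M_3(S_t\mathbin{\overline\otimes}S_t)$, and identify $S_t$ with its image under the trace-preserving unital embedding
\[
x\mapsto\operatorname{diag}(x\otimes1,\ 1\otimes x,\ x\otimes1).
\]
At a limit node, take the weak closure of the union of the earlier factors in its tracial representation. Let $M$ be obtained in the same way from all the $S_t$. These factors are injective, since injectivity is preserved by tensor products and by weak closures of increasing unions. Each element of $M$ is a $\|\cdot\|_2$-limit of a bounded sequence in $\bigcup_tS_t$, so it lies in some $S_t$. Each $S_t$ is simple, being a II$_1$ factor.

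Let $J_t=M_2(S_t\mathbin{\overline\otimes}S_t)$ be the upper left corner of $S_{t+1}$. Recursively put $C=C_t^{\eta(t)+1}$ and $L_t=M_2(C\otimes_{\min}S_t)\subset J_t$. Then (S2) holds. So does (D1), where the third diagonal entry shows that $S_t\cap J_t=0$. For $x\in S_t$ and $a\in C$, the matrix units $e_{12},e_{21}\in L_t$ satisfy
\[
x\,e_{12}\,a\,e_{21}=\operatorname{diag}(x\otimes a,\ 0,\ 0).
\]
This gives (D2). Applying normal slice maps in the second variable shows that this element has distance at least $\|a\|\dist(x,C)$ from $L_t$, which gives (D3). We have a system of length $\theta$ in $M$, and Corollary \ref{chain} completes the proof.
\end{proof}

\subsection{Nuclear antiliminal algebras}

\begin{theorem}\label{nuclear}
\begin{enumerate}
\item[(i)] Every successor ordinal is the injectivity order of a unital, nuclear, antiliminal C$^*$-algebra. In particular, for each integer $n\ge1$ there is such an algebra with
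\[
\ml{n-1}(A)\;\ne\;\ml n(A)\;=\;I(A).
\]
\item[(ii)] Assume the continuum hypothesis. For each ordinal $\theta$ with $1\le\theta<\omega_2$ whose cofinality is not $\omega$, there is such an algebra with $I(A)=R$ and $\iota(A)=\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factor $R$ contains $\prod_nM_n(\mathbb C)$, and hence a copy of the non-exact algebra $C^*(\mathbb F_2)$. Every separable subalgebra of a simple C$^*$-algebra lies in a separable simple one \cite[II.8.5]{Bl}. So each countable subset of $R$ lies in an algebra $S$ to which Proposition \ref{detect} applies.

Suppose that every node of $\Gamma$ has only countably many predecessors. We can then choose $S_t$ recursively so as to contain the earlier $S_s+J_s$ and any prescribed countable set, and choose $L_t\subset J_t$ by Proposition \ref{detect}. We claim that the resulting algebra $A^0$, the closed span of $1$ and the $\chi_tL_t$, is nuclear and antiliminal.

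For finite $F\subset\Gamma$ put $A_F=\mathbb C1+\sum_{t\in F}\chi_tL_t$. If $t$ is maximal in $F$, then $A_{F\setminus\{t\}}$ idealises $\chi_tL_t$. By induction, $A_F$ is a C$^*$-algebra and an extension of nuclear algebras. Hence $A^0$ is nuclear. If $h\in A^0$ is positive and $h(t)\ne0$, then $hA^0h$ contains $\chi_th(t)L_th(t)$. This is not commutative, since $L_t$ is weakly dense in $R$. The claim follows.

For (ii), take $\Gamma=\omega_1$, enumerate $R$ as $\{x_t:t<\omega_1\}$, and require $x_t\in S_t$. Let $\eta$ take each value below $\theta$ uncountably often. Let $\rho\equiv\theta$ if $\theta$ is a successor, and otherwise let $\rho$ be an increasing sequence of successors cofinal in $\theta$. Then Corollary \ref{chain} applies.

For (i), we replace the continuum hypothesis by a version of the tree that forces it. Let $\theta$ be a successor and $\rho\equiv\theta$. Let $\Gamma$ consist of all sequences in $R\times\theta$ indexed by countable ordinals, ordered by extension. Let $\eta(t)$ be the second coordinate of the last term of $t$, or $0$ if there is no last term. Require $S_t$ to contain the first coordinates of all the terms of $t$. This gives a system of length $\theta$, and $N=R[\Gamma]$ is injective by Lemma \ref{power}.

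Branching causes a delay of one step at limit ordinals. We show that, for a limit ordinal $\lambda<\theta$,
\begin{equation}\label{lag}
\mloc(B)=B^\lambda,\qquad\text{where }B=\overline{\textstyle\bigcup_{\xi<\lambda}B^\xi}.
\end{equation}
As $A^\lambda\subset B\subset B^\lambda$, Proposition \ref{step} allows us to compute in $N$.

Let $f\in B^\lambda$ and $\eps>0$. Let $t_i$ be the minimal nodes of the large set $\{t:f(t)\in C_t^\lambda\}$. By \eqref{cont} there are $\xi_i<\lambda$ and $x_i\in C_{t_i}^{\xi_i}$ with $\|f(t_i)-x_i\|<\eps$. Both $\chi_{t_i}$ and $\chi_{t_i}x_i$ lie in $B$. So the element of $N$ equal to $x_i$ above each $t_i$ idealises the essential ideal $\bigoplus_i\chi_{t_i}B$. Hence $f\in\mloc(B)$.

Conversely, let $f$ idealise an essential ideal $K$ of $B$. The union of the algebras $K\cap B^\zeta$, $\zeta<\lambda$, is dense in $K$. So above any given node we can find $t$, together with $\zeta<\lambda$ and $b\in K\cap B^\zeta$, such that
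\[
0\ne a=b(t)\in C_t^\zeta,\qquad x=f(t)\in S_t .
\]
Put $\delta=\|a\|\dist(x,C_t^\lambda)$. For each $\xi$ with $\zeta\le\xi<\lambda$, choose an immediate successor $r_\xi$ of $t$ with $\eta(r_\xi)=\xi$. By (D3) and Lemma \ref{distance}(ii), there are contractions $l_\xi,l_\xi'\in L_{r_\xi}$ with
\[
\dist(xl_\xi al_\xi',L_{r_\xi})\ge\delta/2 .
\]
The nodes $r_\xi$ are pairwise incomparable. Let $l\in B^0$ equal $l_\xi$ above each $r_\xi$ and $0$ at the nodes incomparable with all of them, and define $l'$ likewise. Then $flbl'\in K\subset B$. By Lemma \ref{distance}(iii), this element has distance at least $\delta/4$ from $B^\xi$ whenever $\zeta\le\xi<\lambda$. Hence $\delta=0$, that is, $f(t)\in C_t^\lambda$. So $f\in B^\lambda$, and \eqref{lag} is proved.

Proposition \ref{step} and \eqref{lag} now give, for $1\le\xi\le\theta$,
\[
B^\xi=\ml\xi(A^0)\ \text{ if $\xi$ is finite},\qquad B^\xi=\ml{\xi+1}(A^0)\ \text{ if $\xi$ is infinite}.
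\]
By \eqref{proper}, $I(A^0)=R[\Gamma]$, and $\iota(A^0)$ is $\theta$ if $\theta$ is finite and $\theta+1$ otherwise. This covers every successor ordinal except those of the form $\lambda+1$ with $\lambda$ a limit.

For these, choose unital nuclear antiliminal algebras $A_\xi$, $\xi<\lambda$, with $\iota(A_\xi)=\xi+2$. Let $A$ be the unitisation of their $c_0$-sum. Induction and (F3) give
\[
\textstyle\bigoplus_\xi\ml\zeta(A_\xi)\subset\ml\zeta(A)\subset\prod_\xi\ml\zeta(A_\xi),
\]
with equality on the right when $\zeta$ is a successor. So $\ml{\lambda+1}(A)=\prod_\xi I(A_\xi)$ is injective. Choose contractions $x_\xi\in I(A_\xi)$ at distance more than $1/2$ from $\ml\xi(A_\xi)$. Then $(x_\xi)_\xi\notin\ml\lambda(A)$, and therefore $\iota(A)=\lambda+1$.
\end{proof}

\end{document}
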